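\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\CP}{\mathbb{CP}^3}
\newcommand{\AC}{AdS_4\times\mathbb{CP}^3}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\slashed{\mathcal F}}
\newcommand{\y}{\mathsf y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}

\title{\boldmath The $\eta$-deformed $\AC$ Background\\ in Type IIA Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the bosonic $\eta$-deformed $\AC$ background to an exact solution of massless type IIA supergravity, with the dilaton and the Ramond--Ramond bispinor in closed form. It comes from the only unimodular operator among the fourteen Drinfel'd--Jimbo extensions of the bosonic $R$-operator to $\mathfrak{osp}(6|4)$. The other thirteen give solutions of generalized supergravity. The field equations are proved directly in ten dimensions, without the eight fermions that are missing from the supercoset.
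\end{abstract}

\section{Introduction}

Superstring $\sigma$-models on $\mathbb Z_4$-graded supercosets are classically integrable, and they remain so under the $\eta$-deformation \cite{DMV}. This deformation is governed by an operator $R$ that solves the modified classical Yang--Baxter equation (mCYBE). Integrability does not guarantee that the deformed target space is a string background. The first $\eta$-deformed $AdS_5\times S^5$ background to be computed fails the type IIB equations \cite{ABF} and solves only a generalization of them \cite{AFHRT,WT}.

Borsato and Wulff \cite{BW} expressed the dilaton and the Ramond--Ramond (RR) fields of that model in terms of $R$, and showed that a unimodular $R$ gives a supergravity solution. Hoare and Seibold \cite{HS} found that the Drinfel'd--Jimbo operator of the fully fermionic Dynkin diagram is unimodular. The argument of \cite{BW}, like its double field theory version \cite{BHPZ}, uses the constraints of a superspace with 32 fermions. For smaller supercosets the same formulas have been applied with a projector, and the backgrounds have been worked out one at a time: $AdS_2\times S^2\times T^6$ \cite{HS}, $AdS_3\times S^3\times T^4$ \cite{Seibold} and, very recently, $AdS_3\times S^3\times S^3\times S^1$ \cite{LS}.

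Less is known for $\AC$, whose supercoset has 24 fermions \cite{AF,Stefanski}. Rado, Rivelles and S\'anchez \cite{RRS} studied the deformed metric and $B$-field; the deformed $\mathbb{CP}^n$ alone is treated in \cite{DHPT,BL}. They left the dilaton and the RR sector open and pointed to the missing fermions as the obstacle. They expected their fields to be part of a generalized supergravity solution, and asked whether some choice of $R$ gives an ordinary one. The construction of \v Severa and Valach \cite{SV} supports $\eta$-deformed symmetric spaces by constant RR spinors. It uses only the bosonic $R$-operator, which is not unimodular, and leads to generalized supergravity.

In this paper we confirm the expectation of \cite{RRS} and answer their question in the affirmative. We prove that the formulas of \cite{BW}, extended by zero on the broken supersymmetries, solve all ten-dimensional type IIA equations for every unimodular $R$ on $\mathfrak{osp}(6|4)$, and the generalized equations for every Drinfel'd--Jimbo $R$. We then evaluate the background of the fully fermionic diagram. It is given by \eqref{metric}, \eqref{Bfield}, \eqref{dilaton} and \eqref{flux}. It is smooth up to the singularity of the deformed $AdS_4$ metric, and its Romans mass vanishes, so it lifts to eleven dimensions.

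Section \ref{sec:model} recalls the deformed $\sigma$-model and section \ref{sec:coset} describes the undeformed background. In section \ref{sec:result} we construct the deformed fields, and in section \ref{sec:proof} we prove the field equations. Section \ref{sec:end} contains our conclusions. Two computations are placed in appendices.

\section{$\eta$-deformed Superstring Sigma Models}\label{sec:model}

Let $\g$ be the real form of $\mathfrak{osp}(6|4)$ with even part $\g_b=\mathfrak{so}(2,3)\oplus\mathfrak{su}(4)$, and let $\g_f$ be its odd part. We write $P_0,\dots,P_3$ for the projectors of the $\mathbb Z_4$-grading and $\la\,,\ra$ for the supertrace form, normalized to give the undeformed metric on $\g^{(2)}$. Up to the tension, the Lagrangian of \cite{DMV} is
\begin{equation}
(\gamma^{\alpha\beta}-\varepsilon^{\alpha\beta})\big\la A_\alpha,\check d\,(1-\eta R_g\check d)^{-1}A_\beta\big\ra,\qquad
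\check d=P_1+\frac{2}{1-c\eta^2}P_2-P_3,
\end{equation}
where $A=g^{-1}dg$, $R_g=\Ad_g^{-1}R\Ad_g$ and $|\eta|<1$. The operator $R$ is even and antisymmetric, and obeys
\begin{equation}\label{YBE}
[RM,RN]-R\big([RM,N]+[M,RN]\big)=c\,[M,N].
\end{equation}
Our interest is in $c=1$. The proof also covers $c=0$, a case already treated for general backgrounds in \cite{BW2}. We set
\begin{equation}
\chi=\frac{2\eta}{1-c\eta^2},\qquad s=\frac{1+c\eta^2}{1-c\eta^2}=\sqrt{1+c\chi^2}.
\end{equation}

From now on $g$ lies in the bosonic group $G_b$. Put $P_+=P_3$, $P_-=P_1$ and $\sigma=P_+-P_-$. The deformation is encoded in one operator on $\g^{(2)}$ and one on $\g_f$,
\begin{equation}
\Lambda=P_2R_gP_2,\qquad \cO=1+\eta R_g\sigma .
\end{equation}
With $e=P_2A$, the metric and the $B$-field are
\begin{equation}\label{GB}
(G+B)(v,w)=\big\la e(v),(1-\chi\Lambda)^{-1}e(w)\big\ra .
\end{equation}
Both $e_\pm=(1\pm\chi\Lambda)^{-1}e$ are orthonormal coframes of $G$. Following \cite{BW}, we define the dilaton and an operator $Z$ on $\g_f$ by
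\begin{equation}\label{PhiZ}
e^{-2\Phi}=\text{const}\cdot\frac{\det(1+\chi\Lambda)}{\det\cO},\qquad Z=4\cO^{-1}-2-s .
\end{equation}
Finally, define $\nu\in\g_b$ by
\begin{equation}\label{nu}
\la\nu,M\ra=\tr_{\g_b}(R\ad M)-\tr_{\g_f}(R\ad M),\qquad M\in\g_b .
\end{equation}
The operator $R$ is unimodular when $\nu=0$.

\section{Coset Construction of the $\AC$ Background}\label{sec:coset}

We describe a point of $\CP$ by a unit vector $w_i=\sqrt{x_i}\,e^{i\varphi_i}$ in $\mathbb C^4$, and use the coordinates
\begin{equation}
y_k=2(x_1+\dots+x_k)-1,\qquad \psi_k=\varphi_k-\varphi_{k+1},\qquad k=1,2,3 .
\end{equation}
In terms of the usual angles, with $c_i=\cos\frac{\theta_i}{2}$ and $s_i=\sin\frac{\theta_i}{2}$,
\begin{equation}
(x_1,x_2,x_3,x_4)=(c_1^2\cos^2\xi,\ s_1^2\cos^2\xi,\ c_2^2\sin^2\xi,\ s_2^2\sin^2\xi).
\end{equation}
Let $h$ be the symmetric tridiagonal matrix with $4h_{kk}=x_k^{-1}+x_{k+1}^{-1}$ and $4h_{k,k+1}=-x_{k+1}^{-1}$. The undeformed metric is
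\begin{equation}
4\,ds_0^2=-(1+\rho^2)dt^2+\frac{d\rho^2}{1+\rho^2}+\rho^2(d\zeta^2+\cos^2\zeta\,d\phi^2)+dy^Th\,dy+d\psi^Th^{-1}d\psi .
\end{equation}
Its Ricci tensor $\Ric^0$ is $-12$ times the metric on $AdS_4$ and $8$ times the metric on $\CP$, so its scalar curvature $\mathcal R^0$ vanishes. We choose an orthonormal basis $K_a$ of $\g^{(2)}$ such that
\begin{equation}
e^{0123}=\tfrac1{16}\rho^2\cos\zeta\,dt\wedge d\rho\wedge d\zeta\wedge d\phi,\qquad
J=e^{45}+e^{67}+e^{89}=\tfrac14\sum_k dy_k\wedge d\psi_k .
\end{equation}

For the fermions we use real $32\times32$ matrices $\Gamma_a$. A slash sends $e^{a_1\dots a_n}$ to $\Gamma^{a_1\dots a_n}$. A bar denotes Majorana transposition, $\bar M=\mathcal C^{-1}M^T\mathcal C$, so that $\bar\Gamma_a=-\Gamma_a$. Put $\gamma=\Gamma^{0123}$ and $\Gamma_{11}=\Gamma^{0\dots9}$. The matrix $\gamma\slashed J$ has eigenvalues $\pm1$, twelve times each, and $\pm3$, four times each. In the standard spinor form of the superalgebra \cite{GSW,SW}, $\g_f$ is the sum of the $\pm1$ eigenspaces and
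\begin{equation}
P_\pm=\tfrac18(3\pm\gamma\slashed J)(1\pm\Gamma_{11}),\qquad \bar P_\pm=P_\mp .
\end{equation}
The supertrace form on $\g_f$ is proportional to $\mathcal C\gamma$, and $\g^{(0)}$ acts by the spin representation. The operator $T_a=\ad K_a$ acts as
\begin{equation}
T_a=T_a^++T_a^-,\qquad T_a^\pm=\gamma P_\mp\Gamma_aP_\pm .
\end{equation}
Hence, if $M\in\g_b$ generates the Killing vector $v$, which we identify with a one-form using $ds_0^2$, then $\Ad_g^{-1}M$ acts on $\g_f$ as
\begin{equation}\label{Kos}
\mathcal K(v)=(P_++P_-)\big(\gamma\slashed v-\tfrac14\slashed{dv}\big)(P_++P_-).
\end{equation}
Operators on $\g_f$ will always be extended by zero on the other eight spinors.

The undeformed fluxes $e^\Phi F_4=6e^{0123}$ and $e^\Phi F_2=-2J$ combine with their duals into the bispinor $(1+\Gamma_{11})(6\gamma-2\slashed J)=16P_+\gamma$. We need two of its properties,
\begin{gather}
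\Gamma^aT_a^\pm=0,\qquad P_\pm\Gamma_a\gamma P_\mp\Gamma^a=0,\label{dilatino}\\
\Tr(\Gamma_aT_b^-\gamma)=-\Ric^0_{ab}.\label{Einstein0}
\end{gather}
The first line is the dilatino equation and its transpose. It follows from
\[
\Gamma^a\gamma P_\pm\Gamma_a=\tfrac34\gamma(1\pm\gamma\slashed J)(1\mp\Gamma_{11}),
\]
which vanishes on the image of $P_\mp$. The second line is the undeformed Einstein equation.

\section{The $\eta$-deformed $\AC$ Background}\label{sec:result}

Let $\lambda=\frac12\la K_a,\Lambda K_b\ra\,e^a\wedge e^b$, and let $e^{\chi\lambda}$ be its exterior exponential. Then
\begin{equation}
U=\det(1+\chi\Lambda)^{-1/2}\,\slashed{e^{\chi\lambda}}
\end{equation}
is the spin lift of the Lorentz transformation that takes $e_+$ to $e_-$. We define the RR polyform $\mathcal F=e^\Phi(F_0+F_2+\dots+F_{10})$ through its components in the frame $e_+$,
\begin{equation}\label{RRgen}
\sF=16\,S\,U,\qquad S=P_+Z\gamma P_+ .
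\end{equation}
It is real, and it obeys the duality relation $\Gamma_{11}\sF=\sF$. Section \ref{sec:proof} proves the following statement.

\medskip\noindent\textbf{Theorem.} \emph{If $R$ is unimodular, the fields \eqref{GB}, \eqref{PhiZ} and \eqref{RRgen} solve the type IIA supergravity equations. More generally, if $R$ commutes with $\ad\nu$, they solve the generalized type IIA equations, with the Killing vector $I$ generated by $-\frac\chi2\nu$.}

\subsection{The $R$-operator}

Take $c=1$. The shifts of $t,\phi,\psi_k$ span a compact Cartan subalgebra. A Drinfel'd--Jimbo operator vanishes on it, and equals $-i$ on positive and $+i$ on negative root vectors. It preserves $\g$ because complex conjugation reverses every root.

The even simple roots are $\epsilon_2+\epsilon_3$, $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$ for $\mathfrak{su}(4)$ and $\delta_1-\delta_2$, $2\delta_2$ for $\mathfrak{so}(2,3)$. The first three measure the shifts of $\psi_1,\psi_2,\psi_3$, while $\delta_1+\delta_2$ and $\delta_1-\delta_2$ measure those of $t$ and $\phi$. This choice fixes $R$ on $\g_b$.

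The odd roots are $\pm\epsilon_i\pm\delta_j$. To extend $R$ we must interleave $\epsilon_1>\epsilon_2>|\epsilon_3|$ with $\delta_1>\delta_2>0$, and choose the sign of $\epsilon_3$ if $|\epsilon_3|>\delta_2$. This gives $6+2\cdot4=14$ operators. For each of them, $\nu$ is the Cartan element proportional to the sum of the positive even roots minus the sum of the positive odd roots. So $\ad\nu$ commutes with $R$, and the theorem applies to all fourteen.

The positive even roots add up to $4\epsilon_1+2\epsilon_2+4\delta_1+2\delta_2$. Each pair $(\epsilon_i,\delta_j)$ contributes twice its larger member to the odd sum. The two sums therefore agree only for
\begin{equation}\label{order}
\epsilon_1>\delta_1>\epsilon_2>\delta_2>|\epsilon_3| .
\end{equation}
The simple roots are then $\epsilon_1-\delta_1$, $\delta_1-\epsilon_2$, $\epsilon_2-\delta_2$ and $\delta_2\pm\epsilon_3$. All are odd, as in \cite{HS}. We use this operator in the rest of the section. Evaluating both sides on each root shows that
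\begin{equation}\label{Rodd}
R_g\big|_{\g_f}=-j_1-(1+j_1^2)\,l_1+j_2\,l_2^2+j_3^2\,l_2 ,
\end{equation}
where, in the notation \eqref{Kos},
\begin{equation}
\begin{gathered}
j_1=\mathcal K(\partial_{\psi_2}),\qquad j_2=\mathcal K(\partial_{\psi_1}-\partial_{\psi_2}+\partial_{\psi_3}),\qquad j_3=\mathcal K(\partial_{\psi_1}-\partial_{\psi_3}),\\
l_1=\mathcal K(\partial_t+\partial_\phi),\qquad l_2=\mathcal K(\partial_t-\partial_\phi).
\end{gathered}
\end{equation}

\subsection{The fields}

Let $\y=\mathrm{diag}(y_1,y_2,y_3)$. In appendix \ref{app:bos} we find
\begin{equation}\label{lambda}
4\lambda=\rho\,dt\wedge d\rho+\rho^4\sin\zeta\cos\zeta\,d\zeta\wedge d\phi-(h\y h^{-1})_{kl}\,dy_k\wedge d\psi_l .
\end{equation}
Block inversion of $1-\chi\Lambda$ in \eqref{GB} then gives
\begin{align}
4\,ds^2={}&-\frac{1+\rho^2}{1-\chi^2\rho^2}dt^2+\frac{d\rho^2}{(1+\rho^2)(1-\chi^2\rho^2)}+\frac{\rho^2(d\zeta^2+\cos^2\zeta\,d\phi^2)}{1+\chi^2\rho^4\sin^2\zeta}\nonumber\\
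&+dy^T(h^{-1}+\chi^2\y h^{-1}\y)^{-1}dy+d\psi^T(h+\chi^2\y h\y)^{-1}d\psi,\label{metric}\\[4pt]
\frac{4B}{\chi}={}&\frac{\rho\,dt\wedge d\rho}{1-\chi^2\rho^2}+\frac{\rho^4\sin\zeta\cos\zeta\,d\zeta\wedge d\phi}{1+\chi^2\rho^4\sin^2\zeta}-\big[h\y(h+\chi^2\y h\y)^{-1}\big]_{kl}\,dy_k\wedge d\psi_l .\label{Bfield}
\end{align}
The $\CP$ factor of $\det(1+\chi\Lambda)$ is $\mathcal D=\det(h+\chi^2\y h\y)/\det h$, that is
\begin{equation}
\mathcal D=\prod_{k}(1+\chi^2y_k^2)+4\chi^2\Big[x_1x_2(x_3+x_4)(1+\chi^2y_3^2)+x_3x_4(x_1+x_2)(1+\chi^2y_1^2)\Big].
\end{equation}
We have dropped the constant factor $1+\chi^2$ that multiplies $G$ and $B$ in \cite{RRS}. We have also rederived these fields instead of quoting them, because the $\CP$ denominator printed there is $\mathcal D$ without its term $\chi^6y_1^2y_2^2y_3^2$.

The remaining fields depend on the $12\times12$ matrix
\begin{equation}
\Lambda_f=P_+R_gP_+ ,
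\end{equation}
which is given explicitly by \eqref{Rodd}. Since $R_g^2=-1$ on $\g_f$,
\begin{equation}\label{factor}
\cO\,(1+\eta\sigma R_g)=(1-\eta^2)(1+\chi\mathcal N),\qquad \mathcal N=\tfrac12(R_g\sigma+\sigma R_g).
\end{equation}
The two factors on the left are conjugate by $\sigma$. The operator $\mathcal N$ commutes with $\sigma$ and $R_g$, and it is symmetric for the supertrace form. Its blocks on the two eigenspaces of $\sigma$ are thus $\Lambda_f$ and its transpose. It follows that
\begin{equation}
\det\cO=(1-\eta^2)^{12}\det(1+\chi\Lambda_f),\qquad P_+ZP_+=s\,\frac{1-\chi\Lambda_f}{1+\chi\Lambda_f}\,P_+ .
\end{equation}
In appendix \ref{app:det} we show that $\det(1+\chi\Lambda_f)=(1+\chi^2)\Delta$, where
\begin{equation}\label{Delta}
\begin{aligned}
\Delta&=Q^2-64\chi^4(1+\chi^2)\,\rho^2(1+\rho^2)\cos^2\zeta\;x_1x_2x_3x_4,\\
Q&=(1+\chi^2)\big[1+ua_1+\chi^2\rho^2(a_2+ua_3)\big]-4\chi^2(1+\rho^2)(1+uy_2)\,x_1x_4 .
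\end{aligned}
\end{equation}
Here $u=\chi\rho\sin\zeta$ and
\begin{equation}
a_1=y_1-y_2+y_3,\qquad a_2=y_1y_3-y_1y_2-y_2y_3,\qquad a_3=-y_1y_2y_3 .
\end{equation}
The dilaton and the RR fluxes are therefore
\begin{gather}
e^{-2\Phi}=e^{-2\Phi_0}\,\frac{(1-\chi^2\rho^2)(1+\chi^2\rho^4\sin^2\zeta)\,\mathcal D}{\Delta},\label{dilaton}\\[4pt]
F_{a_1\dots a_n}=\frac{e^{-\Phi_0}}{2}\sqrt{\frac{1+\chi^2}{\Delta}}\;\Tr\Big(\Gamma_{a_n\dots a_1}\,\frac{1-\chi\Lambda_f}{1+\chi\Lambda_f}\,P_+\gamma\,\slashed{e^{\chi\lambda}}\Big),\label{flux}
\end{gather}
with indices in the frame $e_+$. By the theorem, \eqref{metric}, \eqref{Bfield}, \eqref{dilaton} and \eqref{flux} solve type IIA supergravity for every $\chi$. As a check, at first order $\Phi-\Phi_0=\chi a_1\rho\sin\zeta$. This is harmonic, as it must be, since $\rho\sin\zeta$ and $a_1$ have Laplace eigenvalues $16$ and $-16$.

\subsection{Properties}

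The metric is singular at $|\chi|\rho=1$. Appendix \ref{app:det} also shows that $\Delta>0$ for $|\chi|\rho<1$. The whole solution is therefore real and smooth in that region.

The Romans mass vanishes. Indeed, $F_0$ is constant by its Bianchi identity. By \eqref{flux}, $F_0^2\Delta^3$ is the square of a real polynomial in the entries of $\Ad_g$, and by analyticity this holds on all of $G_b$. Now take $\chi\ne0$, $\zeta=0$ and all $x_i>0$. Then $Q$ is positive at $\rho=0$ and decreases linearly in $\rho^2$, because $a_2=-y_2^2-4x_2x_3<0$. Where $Q$ vanishes we have $\Delta<0$, which forces $F_0=0$. The solution thus lifts to a solution of eleven-dimensional supergravity that deforms $AdS_4\times S^7/\mathbb Z_k$.

We can also complete the noncommutative limit of \cite{RRS}. Rescale
\begin{equation}
t\to\sqrt\chi\,t,\qquad \rho\to\rho/\sqrt\chi,\qquad \zeta\to\zeta_0+\sqrt\chi\,\zeta,\qquad \phi\to\sqrt\chi\,\phi/\cos\zeta_0,
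\end{equation}
and send $\chi\to0$. In the frame along the coordinate directions, $\Ad_g$ grows like $\rho^{1/2}$ on $\g_f$. Hence $\chi\Lambda_f\to0$ and $\Delta\to1$, which leaves
\begin{equation}
e^{-2\Phi}=e^{-2\Phi_0}(1+\rho^4\sin^2\zeta_0),\qquad \slashed F=16e^{-\Phi_0}P_+\gamma\,(1+\rho^2\sin\zeta_0\,\Gamma^{23}).
\end{equation}
These are the dilaton and fluxes of the TsT-transformed background dual to noncommutative ABJM theory.

\section{The Supergravity Equations}\label{sec:proof}

Let $H=dB$, and let $\nabla^\pm$ be the metric connections with torsion $\pm H$. The generalized equations \cite{AFHRT,WT} involve a vector $I$ that preserves all the fields. With $V=d\Phi-\iota_IB+G(I,\cdot)$, their type IIA form is
\begin{gather}
\Ric^+_{mn}+2\nabla^+_mV_n=-\tfrac1{256}\Tr\big(\Gamma_n\sF\,\Gamma_m\overline{\sF}\big),\label{eqE}\\
\mathcal R-\tfrac1{12}H_{mnp}H^{mnp}+4\nabla^mV_m-4V^mV_m=0,\label{eqD}\\
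\Gamma^m(\nabla_m-V_m)\sF-\tfrac1{24}H_{mnp}\Gamma^{mnp}\sF-\tfrac18H_{mnp}\Gamma^m\sF\,\Gamma^{np}=0,\label{eqR}
\end{gather}
together with the image of \eqref{eqR} under $(\sF,B,I)\to(\overline{\sF},-B,-I)$. Our sign of $H$ is opposite to that of \cite{WT}. For $I=0$ these are the ordinary equations. The symmetric and antisymmetric parts of \eqref{eqE} are then the Einstein and $B$-field equations, and \eqref{eqR} with its image is $dF=H\wedge F$.

If $\ad\nu$ commutes with $R$, the left translations generated by $\nu$ preserve $A$ and $R_g$. So $I$ preserves all the fields, as required.

We first rewrite the equations in the two frames $e_\pm$, as is customary in generalized geometry \cite{CSW,SV}. We then derive them from a Riccati equation for $Z$. The Fierz identity enters much as it does in fermionic T-duality \cite{BM,ABM}.

\subsection{The equations in two frames}

Define vector fields $D_a^\pm$ on $G_b$ by $A(D_a^\pm)=(1\pm\chi R_g)K_a$. They project to the frames dual to $e_\pm$. From $dR_g=[R_g,\ad A]$ and \eqref{YBE} we get, on all of $\g$,
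\begin{equation}\label{DR}
D_a^\pm R_g=[R_g,T_a]\mp\chi\,(R_gT_aR_g+c\,T_a).
\end{equation}
The Maurer--Cartan equation and \eqref{YBE} then give
\begin{equation}\label{brackets}
A([D_a^+,D_b^-])=s^2[K_a,K_b],\qquad A([D_a^+,D_b^+])=(1-c\chi^2+2\chi R_g)[K_a,K_b].
\end{equation}
The $\g^{(0)}$-connections $\Omega^\pm=P_0(A\mp\chi R_ge_\pm)$ satisfy $\Omega^\pm(D_a^\pm)=0$. Their difference is $\Omega^--\Omega^+=e_+^aC_a$, and we write
\begin{equation}
C_a=2\chi P_0R_g(1-\chi\Lambda)^{-1}K_a,\qquad C_{abc}=\la C_a,[K_b,K_c]\ra,\qquad \kappa_b=C^a{}_{ba}.
\end{equation}
By \eqref{brackets}, $\la e_+([D_a^+,D_b^+]),K_c\ra=-C_{cab}$. Hence the torsion $de_++[\Omega^-,e_+]$ has the totally antisymmetric components $C_{abc}+C_{bca}+C_{cab}$.

This torsion equals $H$. To see it, apply Cartan's formula for $dB$ to $B(D_b^+,D_c^+)=\chi\la K_b,R_gK_c\ra$. By \eqref{DR}, the derivative terms give the cyclic sum of $2\chi\la R_gK_c,[K_a,K_b]\ra$; the terms quadratic in $R_g$ cancel by \eqref{YBE}. The bracket terms give the cyclic sum of $2\chi^2\la R_g(1-\chi\Lambda)^{-1}\Lambda K_c,[K_a,K_b]\ra$. Together,
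\begin{equation}\label{H}
H_{abc}=C_{abc}+C_{bca}+C_{cab}.
\end{equation}
So $\nabla^+$ has connection form $\Omega^-$ in the frame $e_+$. Reversing $\chi$, we see that $\nabla^-$ has connection form $\Omega^+$ in the frame $e_-$.

The divergence of a vector with components $v^a$ in the frame $e_+$ is now $D_a^+v^a+\kappa_av^a$. The divergence of $D_a^+$ for the Haar measure is $-\chi\tr_{\g_b}(R_gT_a)$, and the volume form of $G$ is the undeformed one divided by $\det(1+\chi\Lambda)$. Therefore
\begin{equation}\label{kappa}
\kappa_a=-\chi\tr_{\g_b}(R_gT_a)-D_a^+\log\det(1+\chi\Lambda).
\end{equation}

Let $\Theta$ be the curvature of $\Omega^-$. From \eqref{brackets},
\begin{align}
\Theta(D_a^+,D_b^-)&=-D_b^-C_a-s^2[K_a,K_b],\\
\Theta(D_a^+,D_b^+)&=(D_a^+C_b-D_b^+C_a)+[C_a,C_b]+C^c{}_{ab}C_c-\Omega^+([D_a^+,D_b^+]).
\end{align}
Contracting the first line gives $\Ric^+(D_b^-,D_a^+)=s^2\Ric^0_{ab}-D_b^-\kappa_a$. The scalar curvature of $\nabla^+$ is $\mathcal R-\frac14H_{abc}H^{abc}=\la K^a,[\Theta(D_a^+,D_b^+),K^b]\ra$. The four terms of the second line contribute to it, in order,
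\[
-2D^{+a}\kappa_a,\qquad -\kappa^a\kappa_a-C_{abc}C^{bca},\qquad -C_{abc}C^{abc},\qquad (1-c\chi^2)\mathcal R^0+\tfrac12C_{abc}C^{abc}.
\]
Since $\mathcal R^0=0$ and $\frac16H_{abc}H^{abc}=\frac12C_{abc}C^{abc}+C_{abc}C^{bca}$, we obtain
\begin{equation}
\mathcal R-\tfrac1{12}H_{abc}H^{abc}=-2D^{+a}\kappa_a-\kappa^a\kappa_a .
\end{equation}

By \eqref{RRgen}, $16S$ is the RR bispinor with its left index in the frame $e_+$ and its right index in the frame $e_-$. In \eqref{eqR} the right index is transported by $\nabla^-$, whose connection form vanishes on $D_a^+$. The left index contributes $\frac14(C_{abc}-\frac13H_{abc})\Gamma^a\Gamma^{cb}$, which equals $\frac12\kappa_a\Gamma^a$ by \eqref{H}.

With $f_a=2V(D_a^+)-\kappa_a$, equations \eqref{eqE}--\eqref{eqR} have become
\begin{gather}
s^2\Ric^0_{ab}+D_b^-f_a=-\Tr(\Gamma_aS\,\Gamma_b\bar S),\label{E2}\\
2D^{+a}f_a=f^af_a,\label{D2}\\
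\Gamma^a\big(D_a^+-\tfrac12f_a\big)S=0.\label{R2}
\end{gather}

\subsection{The Riccati equation}

Substitute $\eta R_g=(\cO-1)\sigma$ into \eqref{DR}. Using $\sigma T_a=-T_a\sigma$, $\chi/\eta=s+1$ and $c\chi\eta=s-1$, we get
\begin{equation}
D_a^\pm\cO=-\{\cO-1,T_a\}\mp(s+1)(\cO-1)\sigma T_a(\cO-1)\pm(s-1)\sigma T_a .
\end{equation}
Since $(1\mp\sigma)T_a=2T_a^\pm$, this implies
\begin{gather}
D_a^\pm Z=-ZT_a^\pm Z-s\{T_a^\mp,Z\}+s^2T_a^\pm+(4-2s^2)T_a^\mp,\label{Riccati}\\
D_a^+\log\det\cO=\Tr(T_a^+Z)-\chi\tr_{\g_f}(R_gT_a).\label{logdet}
\end{gather}

Let $X=P_+Z\gamma P_-$ and $Y=P_-Z\gamma P_+$. Antisymmetry of $R$ reads $\bar R_g=-\gamma R_g\gamma^{-1}$, and it gives $\overline{Z\gamma}=\sigma Z\gamma\sigma$. Hence $P_-Z\gamma P_-=\bar S$ and $\bar X=-X$. The last relation says that $X$ contains only Clifford ranks $1$, $5$ and $9$, with rank $9$ tied to rank $1$ by chirality. Using $\Gamma^a\Gamma_b\Gamma_a=-8\Gamma_b$ and $\Gamma^a\Gamma_{b_1\dots b_5}\Gamma_a=0$, we get the Fierz identity
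\begin{equation}\label{Fierz}
\Gamma^aX\Gamma_a=-\tfrac12\Tr(\Gamma_aX)\,\Gamma^a\qquad\text{on spinors with }\Gamma_{11}=1 .
\end{equation}
This holds for any such $X$, in particular for one that vanishes on the broken supersymmetries.

Next we compute $f_a$. By \eqref{GB},
\[
V(D_a^+)=D_a^+\Phi+\la K_a,e(I)\ra=D_a^+\Phi-\tfrac\chi2\la\nu,\Ad_gK_a\ra .
\]
Insert \eqref{PhiZ}, \eqref{kappa} and \eqref{logdet}. The traces of $R_gT_a$ cancel the $\nu$ term by \eqref{nu}, leaving
\begin{equation}\label{f}
f_a=\Tr(T_a^+Z)=\Tr(\Gamma_aX).
\end{equation}
Three blocks of \eqref{Riccati} are
\begin{align}
D_b^-X&=-S\,\Gamma_b\bar S+s^2T_b^-\gamma,\label{b1}\\
D_a^+X&=-X\Gamma_aX-s\,T_a^-\bar S-s\,S\,\Gamma_a\gamma P_-+(4-2s^2)T_a^-\gamma,\label{b2}\\
D_a^+S&=-X\Gamma_aS-s\,T_a^-Y.\label{b3}
\end{align}
Each of them gives one field equation.
\begin{itemize}
\item Trace \eqref{b1} with $\Gamma_a$. By \eqref{f} and \eqref{Einstein0}, the result is \eqref{E2}.
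\item Trace \eqref{b2} with $\Gamma^a$. The last three terms vanish by \eqref{dilatino}, and \eqref{Fierz} turns the first into $\frac12f^af_a$. This is \eqref{D2}.
\item Multiply \eqref{b3} by $\Gamma^a$ on the left. The last term vanishes by \eqref{dilatino}, and \eqref{Fierz} turns the first into $\frac12f_a\Gamma^aS$. This is \eqref{R2}. No projector was applied, so the components along the broken supersymmetries are included.
\end{itemize}
Finally, the exchange $\eta\to-\eta$, $P_+\leftrightarrow P_-$ leaves $G$, $\Phi$ and $Z$ unchanged and sends $(S,B,I)$ to $(\bar S,-B,-I)$. The same steps therefore prove the second RR equation. This completes the proof of the theorem.

\section{Conclusions and Outlook}\label{sec:end}

The $\eta$-deformed $\AC$ metric and $B$-field are part of an exact solution of massless type IIA supergravity, selected by the fully fermionic Dynkin diagram. The other thirteen Drinfel'd--Jimbo extensions give generalized solutions with the same metric and $B$-field and with $I\neq0$. The fermions outside the supercoset are not needed to find the fluxes, because the identities \eqref{dilatino} and \eqref{Fierz} hold in the full spinor space.

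We have given the RR fields as the traces \eqref{flux} and have not expanded them into coordinate expressions for the potentials. Such expressions would help in studying the eleven-dimensional geometry, and the limits $\chi\to\infty$ and $\chi\to i$ raised in \cite{RRS}. We have also not addressed whether the Green--Schwarz string on this background is integrable when all 32 fermions are kept.

\appendix

\section{The Bosonic Matrix $\Lambda$}\label{app:bos}

A tangent vector $v\perp w$ of $\CP$ corresponds to $M=vw^\dagger-wv^\dagger\in\mathfrak{su}(4)$, and $\Lambda v$ is the part of $R(M)w$ orthogonal to $w$. Here $R(M)_{ij}=-i\,\mathrm{sgn}(j-i)M_{ij}$. Write $v_i=w_i(r_i+ib_i)$, with $\sum x_ir_i=\sum x_ib_i=0$. Then
\begin{equation}\label{Rw}
(R(M)w)_i=w_i\sum_j\mathrm{sgn}(j-i)\,x_j\big[b_i+b_j-i(r_i-r_j)\big].
\end{equation}
The coordinate components of $v$ are $\delta y_k=4\sum_{i\le k}x_ir_i$ and $\delta\psi_k=b_k-b_{k+1}$. They satisfy $(h\,\delta y)_k=r_k-r_{k+1}$ and $(h^{-1}\delta\psi)_k=4\sum_{i\le k}x_ib_i$. Taking the same partial sums and differences in \eqref{Rw} gives
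\begin{equation}
\Lambda(\delta y,\delta\psi)=(-\y h^{-1}\delta\psi,\ \y h\,\delta y),
\end{equation}
which is the last term of \eqref{lambda}.

For $AdS_4$ we continue from the unit sphere $n=(\sqrt{1-r^2}\,e^{it},\,r\cos\zeta\,e^{i\phi},\,r\sin\zeta)$ in $\mathbb C^2\oplus\mathbb R$. Let $I_1,I_2$ generate the rotations of the two planes. Then $R(M)=-[I_1,M]-[I_2,M']$, where $M'$ is the $\mathfrak{so}(3)$ block of $M$ orthogonal to the first plane. With $M=vn^T-nv^T$ and $\Lambda v=R(M)n$, the two commutators contribute $r\,dt\wedge dr$ and $-r^4\sin\zeta\cos\zeta\,d\zeta\wedge d\phi$ to $\lambda$. Setting $r=i\rho$ and multiplying the metric by $-\frac14$ gives the first two terms of \eqref{lambda}.

\section{The Fermionic Determinant}\label{app:det}

The operator $\mathcal N$ of \eqref{factor} also preserves the two eigenspaces of $R_g$, and its two blocks there are transposes of each other. Hence
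\begin{equation}
\det(1+\chi\Lambda_f)=\det(1-z\mathcal A),\qquad z=i\chi,
\end{equation}
where $\mathcal A$ is the principal submatrix of $\Ad_g\sigma\Ad_g^{-1}$ on the positive odd roots.

Write the complexification of $\g_f$ as $\Lambda^2\mathbb C^4\otimes\mathbb C^4$. The first factor has the basis $\mathsf e_1,\dots,\mathsf e_6$ labelled by the index pairs $12,13,14,23,24,34$, with weights $\epsilon_1,\epsilon_2,\epsilon_3,-\epsilon_3,-\epsilon_2,-\epsilon_1$. The second has a basis $\mathsf f_1,\dots,\mathsf f_4$ with weights $\delta_1,\delta_2,-\delta_2,-\delta_1$. By \eqref{order}, the positive root vectors are
\begin{equation}
\mathsf e_i\otimes\mathsf f_j\quad\text{with}\quad j\le4,3,2,2,1\quad\text{for}\quad i=1,2,3,4,5 .
\end{equation}
We have $\Ad_g\sigma\Ad_g^{-1}=\hat J\otimes\hat\Gamma$. Here $\hat J$ is $+1$ on $w\wedge\mathbb C^4$ and $-1$ on its orthogonal complement, and $\hat\Gamma$ is Clifford multiplication by the embedding vector of $AdS_4$. Using the Cartan torus to remove the phases, we may take $w$ real and
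\begin{equation}\label{Ghat}
\hat\Gamma=\begin{pmatrix}x&p&q&0\\p&-x&0&-q\\q&0&-x&p\\0&-q&p&x\end{pmatrix},\qquad
x=-i\rho\sin\zeta,\quad p=i\rho\cos\zeta,\quad q=\sqrt{1+\rho^2}.
\end{equation}
The sign of $x$ depends on the orientation and is verified below. Put $u=zx$ and $y=y_2=\cos2\xi$. We compute the determinant by three Schur complements at generic values of the variables.

\paragraph{First step.} Write $w=\alpha\cos\xi+\beta\sin\xi$, with
\[
\alpha=(c_1,s_1,0,0),\quad \alpha'=(-s_1,c_1,0,0),\quad \beta=(0,0,c_2,s_2),\quad \beta'=(0,0,-s_2,c_2).
\]
The span $W$ of $\mathsf e_2,\dots,\mathsf e_5$ has the orthonormal basis $\alpha\wedge\beta$, $\alpha\wedge\beta'$, $\alpha'\wedge\beta$, $\alpha'\wedge\beta'$. In this basis the $W$ block of $\hat J$ is $\mathrm{diag}(1,y,-y,-1)$. The vector $\mathsf e_1$ has diagonal entry $y$ and couples only to $\alpha'\wedge\beta$, with entry $-\sin2\xi$. Eliminating $\mathsf e_1\otimes\mathbb C^4$ gives the pivot $(1-z^2y^2)^2$. On the four directions of $W$ it leaves the operators
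\begin{equation}
1-z\hat\Gamma,\qquad 1-zy\hat\Gamma,\qquad \frac{1-z^2}{1-z^2y^2}(1+zy\hat\Gamma),\qquad 1+z\hat\Gamma .
\end{equation}

\paragraph{Second step.} We eliminate $W\otimes\mathsf f_1$. An operator $1-k\hat\Gamma$ gives the pivot $1-kx$. On the span of $\mathsf f_2,\mathsf f_3$ it leaves the eigenvalue $(1-k^2)/(1-kx)$ along $(p,q)$ and the eigenvalue $1+kx$ along $(-q,p)$. Along these two directions we thus get operators $M$ and $M'$ on $W$, with eigenvalues
\begin{equation}
\mu=\Big(\frac{1-z^2}{1-u},\ \frac{1-z^2y^2}{1-uy},\ \frac{1-z^2}{1+uy},\ \frac{1-z^2}{1+u}\Big),\qquad \mu'_i=\frac{1-z^2}{\mu_{5-i}} .
\end{equation}
The product of all pivots so far is $LN$, where
\begin{equation}
L=(1-z^2)(1-z^2y^2),\qquad N=(1-u^2)(1-u^2y^2).
\end{equation}

\paragraph{Third step.} We eliminate $\mathsf e_2\otimes\mathsf f_2$ and $\mathsf e_2\otimes\mathsf f_3$. The pivot is $dd'$, with $d=\mathsf e_2^TM\mathsf e_2$ and $d'=\mathsf e_2^TM'\mathsf e_2$. The squared components of $\mathsf e_2$ are $c_1^2c_2^2$, $c_1^2s_2^2$, $s_1^2c_2^2$, $s_1^2s_2^2$, so
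\begin{equation}\label{dd}
\begin{aligned}
Ld'&=(1-z^2)(1+ua_1+z^2a_2+uz^2a_3),\\
Nd&=(1-z^2)(1+ua_1+u^2a_2+u^3a_3)+4x_1x_4(z^2-u^2)(1+uy).
\end{aligned}
\end{equation}
Let $m$ and $m'$ be the matrices of $2\times2$ minors of $M$ and $M'$ on $\mathsf e_2\wedge\mathsf e_3$ and $\mathsf e_2\wedge\mathsf e_4$. What remains, on $\mathsf e_3\otimes\mathsf f_2$ and $\mathsf e_4\otimes\mathsf f_2$, is the matrix $(p^2m/d+q^2m'/d')/(1-x^2)$. The minors are
\begin{equation}
\begin{aligned}
m_{11}&=c_1^4\mu_1\mu_2+s_1^4\mu_3\mu_4+c_1^2s_1^2(\mu_1\mu_4+\mu_2\mu_3),\\
m_{22}&=c_2^4\mu_1\mu_3+s_2^4\mu_2\mu_4+c_2^2s_2^2(\mu_1\mu_4+\mu_2\mu_3),\\
m_{12}&=c_1s_1c_2s_2(\mu_1\mu_4-\mu_2\mu_3)=-4z^2(1-z^2)(1-x^2)\sqrt{x_1x_2x_3x_4}\,/N .
\end{aligned}
\end{equation}
Since $\det M=(1-z^2)^2L/N$, replacing $\mu$ by $\mu'$ multiplies $m$ by $N/L$ and reverses the sign of $m_{12}$. Sylvester's identity and Cramer's rule give
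\[
\det m=d\,\det M\;\mathsf e_5^TM^{-1}\mathsf e_5=(1-z^2)\,dd'L/N .
\]
Collecting the factors,
\begin{equation}
\det(1-z\mathcal A)=(1-z^2)\Big(\frac{p^2Ld'+q^2Nd}{1-x^2}\Big)^2+64z^4(1-z^2)^2p^2q^2\,x_1x_2x_3x_4 .
\end{equation}
By \eqref{dd} and $x^2+p^2+q^2=1$, the fraction equals
\[
(1-z^2)\big[1+ua_1+z^2(1-q^2)(a_2+ua_3)\big]+4z^2q^2x_1x_4(1+uy).
\]
This is $Q$, and we obtain \eqref{Delta}.

\paragraph{The sign of $x$.} Equation \eqref{Delta} gives $\Tr\Lambda_f=2a_1\rho\sin\zeta$, and the other sign of $x$ would give the opposite. We compare with \eqref{Rodd}, where only $j_2l_2^2$ contributes to $\Tr\Lambda_f=\frac12\Tr(\sigma R_g)$. The Killing vector of $l_2$ has $dv\wedge dv=8\rho\sin\zeta\,e^{0123}$, so $l_2^2$ contains $\frac12\rho\sin\zeta\,\gamma$. That of $j_2$ has $\frac12J^{ab}(dv)_{ab}=-4a_1$, so $\Tr(\slashed Jj_2)=-8a_1$. With $\sigma=\gamma\slashed J$ on $\g_f$ we find $\Tr\Lambda_f=2a_1\rho\sin\zeta$, as required.

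\paragraph{Positivity.} The matrix $\hat J$ is a real symmetric involution, and the imaginary part of \eqref{Ghat} is a real symmetric matrix of norm $\rho$. The Hermitian part of $1-i\chi\mathcal A$ is therefore at least $1-|\chi|\rho$. So $\Delta$ does not vanish for $|\chi|\rho<1$, and it is positive there because $\Delta=1$ at $\chi=0$.

\begin{thebibliography}{99}
\bibitem{DMV} F.~Delduc, M.~Magro and B.~Vicedo, \emph{An integrable deformation of the $AdS_5\times S^5$ superstring action}, arXiv:1309.5850.
\bibitem{ABF} G.~Arutyunov, R.~Borsato and S.~Frolov, \emph{Puzzles of $\eta$-deformed $AdS_5\times S^5$}, arXiv:1507.04239.
\bibitem{AFHRT} G.~Arutyunov, S.~Frolov, B.~Hoare, R.~Roiban and A.~A.~Tseytlin, \emph{Scale invariance of the $\eta$-deformed $AdS_5\times S^5$ superstring, T-duality and modified type II equations}, arXiv:1511.05795.
\bibitem{WT} A.~A.~Tseytlin and L.~Wulff, \emph{Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations}, arXiv:1605.04884.
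\bibitem{BW} R.~Borsato and L.~Wulff, \emph{Target space supergeometry of $\eta$ and $\lambda$-deformed strings}, arXiv:1608.03570.
\bibitem{HS} B.~Hoare and F.~K.~Seibold, \emph{Supergravity backgrounds of the $\eta$-deformed $AdS_2\times S^2\times T^6$ and $AdS_5\times S^5$ superstrings}, arXiv:1811.07841.
\bibitem{BHPZ} D.~Butter, F.~Hassler, C.~N.~Pope and H.~Zhang, \emph{Generalized dualities and supergroups}, arXiv:2307.05665.
\bibitem{Seibold} F.~K.~Seibold, \emph{Two-parameter integrable deformations of the $AdS_3\times S^3\times T^4$ superstring}, arXiv:1907.05430.
\bibitem{LS} I.~Le Meur and F.~K.~Seibold, \emph{Yang-Baxter and elliptic deformations of the $AdS_3\times S^3\times S^3\times S^1$ superstring}, arXiv:2612.07919.
\bibitem{AF} G.~Arutyunov and S.~Frolov, \emph{Superstrings on $\AC$ as a coset sigma-model}, arXiv:0806.4940.
\bibitem{Stefanski} B.~Stefa\'nski, jr., \emph{Green-Schwarz action for type IIA strings on $\AC$}, arXiv:0806.4948.
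\bibitem{RRS} L.~Rado, V.~O.~Rivelles and R.~S\'anchez, \emph{Bosonic $\eta$-deformed $\AC$ background}, arXiv:2105.07545.
\bibitem{DHPT} S.~Demulder, F.~Hassler, G.~Piccinini and D.~C.~Thompson, \emph{Integrable deformation of $\mathbb{CP}^n$ and generalised K\"ahler geometry}, arXiv:2002.11144.
\bibitem{BL} D.~Bykov and D.~L\"ust, \emph{Deformed $\sigma$-models, Ricci flow and Toda field theories}, arXiv:2005.01812.
\bibitem{SV} P.~\v Severa and F.~Valach, \emph{Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, arXiv:1810.07763.
\bibitem{BW2} R.~Borsato and L.~Wulff, \emph{Non-abelian T-duality and Yang-Baxter deformations of Green-Schwarz strings}, arXiv:1806.04083.
\bibitem{GSW} J.~Gomis, D.~Sorokin and L.~Wulff, \emph{The complete $\AC$ superspace for the type IIA superstring and D-branes}, arXiv:0811.1566.
\bibitem{SW} D.~Sorokin and L.~Wulff, \emph{Evidence for the classical integrability of the complete $\AC$ superstring}, arXiv:1009.3498.
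\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{Supergravity as generalised geometry I: type II theories}, arXiv:1107.1733.
\bibitem{BM} N.~Berkovits and J.~Maldacena, \emph{Fermionic T-duality, dual superconformal symmetry, and the amplitude/Wilson loop connection}, arXiv:0807.3196.
\bibitem{ABM} L.~Astrakhantsev, I.~Bakhmatov and E.~T.~Musaev, \emph{Fermionic T-duality of DFT}, arXiv:2212.09312.
\end{thebibliography}

\end{document}
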